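\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the pair degree condition]{A short proof of the P\'osa-type pair degree condition for Hamiltonian cycles in $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"ulke proved that a large $3$-uniform hypergraph on $[n]$ has a tight Hamiltonian cycle if every pair $ij$ lies in at least $\min(i,j,n/2)+\alpha n$ edges. We give a short, self-contained proof. It needs no regularity lemma, no reservoir and no concentration inequality, and the only result it assumes is Jensen's inequality.
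\end{abstract}

\maketitle

\section{Introduction}

Dirac~\cite{Dirac} showed that minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\ge3$ vertices. P\'osa~\cite{Posa} found that many vertices may have smaller degree, as long as the degree sequence grows quickly enough, and Chv\'atal~\cite{Chvatal} determined the best condition of this kind. This note concerns the analogue of P\'osa's theorem for $3$-uniform hypergraphs, or \emph{$3$-graphs}.

For distinct vertices $x,y$ of a $3$-graph $H=(V,E)$, let $N(x,y)=\{z:xyz\in E\}$ and $d(x,y)=|N(x,y)|$. A (tight) \emph{walk} is a sequence of at least three vertices in which any three consecutive terms form an edge. A \emph{path} is a walk without repeated vertices. Its first two and its last two vertices, in order, are its \emph{end-pairs}, and $v(P)$ is the number of vertices of a path~$P$. A \emph{cycle} is defined like a path, but with a cyclic sequence, and it is \emph{Hamiltonian} if it contains every vertex.

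R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} proved that a large $3$-graph has a Hamiltonian cycle if all pair degrees are at least $(1/2+\alpha)n$. Sch\"ulke~\cite{Sch} strengthened this as follows.

\begin{theorem}[Sch\"ulke]\label{thm:main}
For every $\alpha>0$ there is an $n_0$ such that every $3$-graph $H=([n],E)$ with $n\ge n_0$ and
\begin{equation}\label{eq:deg}
d(i,j)\ge\min\left(i,j,\frac n2\right)+\alpha n\qquad\text{for all distinct }i,j\in[n]
\end{equation}
has a tight Hamiltonian cycle.
\end{theorem}

We know of two earlier proofs. The original one uses the absorption method of~\cite{RRS}. It connects pairs through link graphs, sets aside a random reservoir, builds each absorber from a cascade of paths, and finds a long path by weak hypergraph regularity. Recently Zhang~\cite{Zhang} obtained a more general Chv\'atal-type theorem for all uniformities. That proof verifies the hypotheses of the hypergraph bandwidth theorem of Lang and Sanhueza-Matamala~\cite{LSM}, which then supplies the cycle.

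Here we prove Theorem~\ref{thm:main} from scratch. We also use absorption, with three simplifications.
\begin{itemize}
\item Two pairs of large vertices are joined by an explicit walk with eight terms. Doubling its two repeated vertices turns it into a path.
\item The absorbers come directly from the connections. Doubling a closed walk of length $1$ modulo~$3$ through $x$ gives a single path that can absorb~$x$.
\item One extremal choice covers almost all vertices by complete tripartite $3$-graphs. This replaces regularity. It also makes a reservoir unnecessary, since connecting paths can take vertices out of these $3$-graphs at little cost.
\end{itemize}

Several ingredients are borrowed. Climbing to larger vertices is an idea of~\cite{Sch}. Our exchange argument is a weighted, blown-up form of the matching lemma in that paper, which in turn credits Treglown~\cite{Treglown}. Complete partite pieces replace regularity in work of Khan~\cite{Khan}, of Lang~\cite{Lang}, and in~\cite{LSM}. Walks that exchange one vertex of an edge at a time are standard (see, e.g.,~\cite{LR,Zhang}), and closed walks of length $1$ modulo~$3$ appear as the aperiodicity condition of~\cite{LSM}. Ara\'ujo, Piga, and Schacht~\cite{APS} and Chen, Han, and Liu~\cite{CHL} use blow-ups of short cycles to adjust the length of a path modulo~$3$. Our absorber can be seen as that device, rooted at the vertex to be absorbed.

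From now on we fix $\alpha\in(0,1]$ and a $3$-graph $H=([n],E)$ satisfying~\eqref{eq:deg}, where $n$ is sufficiently large in terms of all constants. The positive constants implicit in $\Omega(\cdot)$ depend only on~$\alpha$, and in Section~\ref{sec:tiling} also on~$\eps$.

\subsection*{Organisation}
Section~\ref{sec:overview} reduces Theorem~\ref{thm:main} to three statements, which are proved in Sections~\ref{sec:connect}--\ref{sec:tiling}. Section~\ref{sec:remarks} contains some remarks.

\section{Overview and Final Proof}\label{sec:overview}

The first statement joins any two ordered pairs in many ways. The pairs are allowed to coincide, which we use when building absorbers.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
There are $\vartheta>0$ and a positive integer $\ell\equiv2\pmod3$, depending only on $\alpha$, such that for all vertices $x\ne y$ and $w\ne z$ there are at least $\vartheta n^\ell$ sequences $P$ of $\ell$ distinct vertices for which $xyPwz$ is a walk.
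\end{lemma}

We keep $\vartheta$ and $\ell$ fixed throughout.

\begin{cor}\label{cor:join}
If $Q_1,\dots,Q_k$ are disjoint paths with $\sum_i(v(Q_i)+\ell)<\vartheta n/\ell$, then $H$ has a cycle $Q_1P_1\dots Q_kP_k$ in which every $P_i$ has $\ell$ vertices.
\end{cor}

\begin{proof}
Choose the $P_i$ one by one using Lemma~\ref{lem:connect}. At each step fewer than $\vartheta n/\ell$ vertices must be avoided, and they rule out fewer than $\vartheta n^\ell$ sequences.
\end{proof}

The second statement reduces our task to covering almost all vertices.

\begin{lemma}[Absorbing Path]\label{lem:absorb}
If $\gamma>0$ is sufficiently small in terms of $\alpha$, then $H$ has a path $P_A$ with $v(P_A)\le\gamma n$ such that, for every set $X$ of at most $\gamma^2n$ vertices outside $P_A$, some path with vertex set $V(P_A)\cup X$ has the same end-pairs as~$P_A$.
\end{lemma}

Most of the other vertices will be covered by balanced complete tripartite $3$-graphs, which we split into triples.

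\begin{dfn}
A \emph{block} is a non-empty set of disjoint ordered triples $a_ib_ic_i$ $(i\in I)$ such that $a_ib_jc_k\in E$ for all $i,j,k\in I$. A \emph{tiling} is a family of vertex-disjoint blocks.
\end{dfn}

A non-empty subset of a block is again a block, and writing down the triples of a block in any order gives a path.

\begin{prop}[Almost Perfect Tiling]\label{prop:tiling}
Let $\eps>0$ be fixed and let $W\subseteq[n]$ with $|W|\le\alpha n/4$. Then $H-W$ has a tiling with at most $\eps n$ blocks that covers all but at most $\eps n$ of its vertices.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\gamma>0$ sufficiently small in terms of $\alpha,\vartheta,\ell$, and put $\eps=\gamma^3$. Take $P_A$ from Lemma~\ref{lem:absorb} and a tiling from Proposition~\ref{prop:tiling} with $W=V(P_A)$. Discard the blocks consisting of a single triple. The remaining blocks miss at most $4\eps n$ vertices outside~$P_A$.

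In each remaining block choose two triples $T$ and $T^*$. Since
\[
\gamma n+\ell+(6+\ell)\eps n<\vartheta n/\ell,
\]
Corollary~\ref{cor:join} joins $P_A$ and all the paths $TT^*$ into a cycle $C$, using at most $\ell(\eps n+1)$ connecting vertices. Now, for each block, insert between $T$ and $T^*$ all of its triples that are disjoint from~$C$. The result is a cycle that still contains~$P_A$.

Each connecting vertex prevents the insertion of at most one triple. Hence the new cycle misses at most
\[
4\eps n+2\ell(\eps n+1)\le\gamma^2n
\]
vertices. Absorbing them into $P_A$ gives a Hamiltonian cycle.
\end{proof}

\section{Connecting Lemma}\label{sec:connect}

All three remaining proofs use the following counting form of a theorem of Erd\H os~\cite{Erdos}. A \emph{$t$-box} of a set $S\subseteq[n]^k$ is a sequence $(B_1,\dots,B_k)$ of $t$-tuples, with $kt$ distinct entries in total, such that $B_1\times\dots\times B_k\subseteq S$. In such products we identify a tuple with its set of entries.

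\begin{lemma}[Boxes]\label{lem:box}
Fix $k,t\in\mathbb N$ and $c>0$. For large $n$, every $S\subseteq[n]^k$ with $|S|\ge cn^k$ has at least $\frac12c^{t^k}n^{kt}$ $t$-boxes.
\end{lemma}

\begin{proof}
Choose $B_1,\dots,B_k\in[n]^t$ and $s_1,\dots,s_k\in[n]$ uniformly and independently. For $0\le j\le k$, let $c_j$ be the probability that
\[
B_1\times\dots\times B_j\times\{s_{j+1}\}\times\dots\times\{s_k\}\subseteq S.
\]
Condition on all choices except $B_j$ and $s_j$. If the event for $j-1$ now has probability~$p$, then the event for $j$ has probability~$p^t$. So Jensen's inequality gives $c_j\ge c_{j-1}^t$, and $c_k\ge c^{t^k}$ follows. Finally, the probability that $(B_1,\dots,B_k)$ has a repeated entry is at most $(kt)^2/n$.
\end{proof}

We write a $2$-box as $((s_1,s_1'),\dots,(s_k,s_k'))$ and use it as follows.
\begin{quote}
\textbf{Doubling.} Suppose that a word in the variables $s_1,\dots,s_k$ and some fixed vertices is a walk for every $(s_1,\dots,s_k)\in S$. Then, for every $2$-box of $S$, it remains a walk when primes are put on any occurrences of the variables.
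\end{quote}
Indeed, three consecutive letters form an edge, so they contain no variable twice. However they are primed, their values therefore agree with a single element of~$S$.

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Fix an integer $r\ge2/\alpha+1$ with $r\equiv2\pmod3$, and let $\ell=2r+4$, so that $\ell\equiv2\pmod3$. Put $h_i=\min(i\alpha n/4,n/2)$.

Starting from $u_{-1}=x$ and $u_0=y$, we build a walk $xyu_1\dots u_r$ with $u_i\ge h_i$ for all~$i$. This bound is trivial for $i\le0$. For $i\ge1$, condition~\eqref{eq:deg} gives
\[
d(u_{i-2},u_{i-1})\ge h_{i-2}+\alpha n\ge h_i+\alpha n/2,
\]
so there are at least $\alpha n/2$ choices for~$u_i$. In the same way we build a walk $zwv_1\dots v_r$ with $v_i\ge h_i$, giving up at most one choice to ensure $v_r\ne u_r$.

The vertices $u_{r-1},u_r,v_r,v_{r-1}$ are all at least $n/2$. By~\eqref{eq:deg}, there are at least $2\alpha n$ choices for each of
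\[
p\in N(u_{r-1},u_r)\cap N(u_r,v_r)\qquad\text{and}\qquad q\in N(u_r,v_r)\cap N(v_r,v_{r-1}).
\]
Then $u_{r-1}u_r\,p\,v_ru_r\,q\,v_rv_{r-1}$ is a walk, and hence so is
\[
xy\,u_1\dots u_r\;p\;v_ru_r\;q\;v_r\dots v_1\,wz.
\]
The set of tuples $(u_1,\dots,u_r,v_1,\dots,v_r,p,q)$ obtained in this way has size $\Omega(n^{2r+2})$. By Lemma~\ref{lem:box} it has $\Omega(n^{4r+4})$ $2$-boxes. Each of them yields a sequence
\[
P=u_1\dots u_r\;p\;v_r'u_r'\;q\;v_r\dots v_1
\]
of $\ell$ distinct vertices, and $xyPwz$ is a walk by doubling. A given $P$ arises from at most $n^{4r+4-\ell}$ boxes, so there are $\Omega(n^\ell)$ such sequences.
\end{proof}

\section{Absorbing Path}\label{sec:absorb}

We first find many absorbers for each vertex, and then select a small family that serves all vertices. Write $\ell+1=3k$.

\begin{dfn}
An \emph{$x$-absorber} is a path $A$ on $6k$ vertices, not containing $x$, such that some path with vertex set $V(A)\cup\{x\}$ has the same end-pairs as~$A$.
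\end{dfn}

\begin{lemma}[Many Absorbers]\label{lem:many}
There is a $c>0$, depending only on $\alpha$, such that every vertex $x$ has at least $cn^{6k}$ $x$-absorbers.
\end{lemma}

\begin{proof}
For each $v_1\ne x$, use Lemma~\ref{lem:connect} to connect the pair $(x,v_1)$ to itself. This gives a set $S$ of $\Omega(n^{3k})$ tuples $(v_1,\dots,v_{3k})$ for which $xv_1\dots v_{3k}xv_1$ is a walk. With $T_i=v_{3i-2}v_{3i-1}v_{3i}$, it follows that
\[
T_1T_1\,T_2T_2\dots T_kT_k\qquad\text{and}\qquad T_1T_2\dots T_k\;x\;T_1T_2\dots T_k
\]
are walks. By Lemma~\ref{lem:box}, the set $S$ has $\Omega(n^{6k})$ $2$-boxes, and at most $6kn^{6k-1}$ of them contain~$x$. For each of the others put $T_i'=v_{3i-2}'v_{3i-1}'v_{3i}'$. By doubling,
\[
T_1T_1'\,T_2T_2'\dots T_kT_k'\qquad\text{and}\qquad T_1T_2\dots T_k\;x\;T_1'T_2'\dots T_k'
\]
are paths. Both start with $T_1$ and end with $T_k'$, so the first is an $x$-absorber. Different boxes give different absorbers.
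\end{proof}

The selection is greedy, with an exponential potential in the manner of Erd\H os and Selfridge~\cite{ES}.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
We choose $m=\lfloor\gamma n/(6k+\ell)\rfloor$ disjoint paths on $6k$ vertices, one at a time. Let $f(x)$ be the number of $x$-absorbers chosen so far, and let $\Psi=\sum_x2^{-f(x)}$. Initially $\Psi=n$.

At any stage, at most $6k\gamma n^{6k}\le cn^{6k}/2$ sequences in $[n]^{6k}$ meet a chosen path. So every vertex has at least $cn^{6k}/2$ absorbers that avoid the chosen paths. By averaging, some path $A$ avoiding them satisfies
\[
\sum_{x:\ A\text{ is an $x$-absorber}}2^{-f(x)}\ge\frac c2\,\Psi.
\]
Choosing $A$ multiplies $\Psi$ by at most $1-c/4\le2^{-c/4}$. After $m$ steps, every $x$ satisfies $2^{-f(x)}\le\Psi\le n2^{-cm/4}$. As $\gamma$ is small, this gives
\[
f(x)\ge cm/4-\log_2n\ge\gamma^2n.
\]

Join the chosen paths by Corollary~\ref{cor:join} and omit the last connection. This gives a path $P_A$ on at most $\gamma n$ vertices. Given $X$ as in the lemma, greedily assign to each $x\in X$ its own $x$-absorber among the chosen paths, and replace that absorber by the corresponding path through~$x$.
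\end{proof}

\section{Almost Perfect Tiling}\label{sec:tiling}

Small vertices are the hardest to cover, so we give them more weight. To keep the number of blocks low, we charge a fixed price for each block.

\begin{proof}[Proof of Proposition~\ref{prop:tiling}]
Give each vertex $v$ the \emph{weight} $3-v/n\in[2,3]$. The \emph{value} of a tiling is the total weight of the vertices it covers, minus $3/\eps$ for each block. Take a tiling of $H-W$ of maximum value. The empty tiling has value~$0$, so our tiling has at most $\eps n$ blocks.

Suppose that more than $\eps n$ vertices of $H-W$ are uncovered, and put $\beta=\alpha/4$. For some $h\ge0$, the interval $[h,h+\beta n]$ contains a set $U$ of $\Omega(n)$ of these vertices. Call a triple of the tiling \emph{low} if it has a vertex $v\le h+2\beta n$. Since the triples are disjoint, at most $\min(h+2\beta n,n/3)$ of them are low. Let $z\mapsto z^+$ be the permutation of $[n]$ that rotates each low triple cyclically and fixes all other vertices.

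\subsection*{Finding a new block}
Let $x,y\in U$ be distinct. Of any two vertices in a low triple, one is the image of the other. So each low triple contains at most one $z\in N(x,y)$ with $z^+\notin N(x,y)$. By~\eqref{eq:deg}, the number of $z\notin W$ with $z,z^+\in N(x,y)$ is therefore at least
\[
\min(h,n/2)+4\beta n-\min(h+2\beta n,n/3)-|W|\ge\beta n.
\]
Thus the set $S$ of all such $(x,y,z)$ has size $\Omega(n^3)$.

Fix an integer $t>3/(2\beta\eps)$. By Lemma~\ref{lem:box}, there are disjoint sets $X,Y,Z_0$ with $|X|=|Y|=2t$, $|Z_0|=t$, and $X\times Y\times Z_0\subseteq S$. Let
\[
Z=Z_0\cup\{z^+:z\in Z_0\}.
\]
The vertices of $Z\setminus Z_0$ are covered by the tiling, so $Z$ is disjoint from $X\cup Y\cup W$. As $t\le|Z|\le2t$, we may shrink $X$ and $Y$ to size~$|Z|$. Every triple in $X\times Y\times Z$ is an edge, so $X\cup Y\cup Z$ is the vertex set of a block.

\subsection*{The exchange}
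Delete from the tiling all triples that meet~$Z$, drop any block that becomes empty, and add the new block. Let $\omega\ge2$ be the least weight of a vertex in~$U$. Covering $X\cup Y$ gains weight at least $2\omega|Z|$. At most $|Z|$ triples were deleted, and only their vertices outside $Z$ become uncovered. Each deleted triple loses weight at most $2\omega-2\beta$:
\begin{itemize}
\item If it is low, then it contains two vertices $z,z^+$ of $Z$. It loses at most one vertex, of weight at most $3\le2\omega-2\beta$.
\item Otherwise it loses at most two vertices. They exceed every vertex of $U$ by at least $\beta n$, so each has weight at most $\omega-\beta$.
\end{itemize}
Hence the value increases by at least $2\beta|Z|-3/\eps>0$, contradicting the choice of the tiling.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The degree condition was used directly only in the proofs of Lemma~\ref{lem:connect} and Proposition~\ref{prop:tiling}. In particular, Section~\ref{sec:absorb} produces an absorbing path in every large $3$-graph that satisfies the conclusion of the Connecting Lemma. The value $n/2$ in~\eqref{eq:deg} is needed only to find the two vertices $p$ and $q$, since the proof of Proposition~\ref{prop:tiling} works unchanged with $n/3$ in its place.

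We have not reproved Zhang's stronger theorem~\cite{Zhang}. It would be interesting to know whether an equally short exchange argument gives an almost perfect tiling under that Chv\'atal-type condition.

\end{document}
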